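\documentclass{svjour3}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Invariance of Lyapunov exponents and Lyapunov dimension
under changes of coordinates defined only on an attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Lyapunov exponents and the Lyapunov dimension of an attractor are known to be preserved by diffeomorphisms of the phase space. In this work it is shown that a bi-Lipschitz change of coordinates defined only on the attractor is enough, provided that the attractor admits no local bi-Lipschitz embedding into a space of lower dimension. The result holds for every trajectory, regular or irregular, and the Lorenz and H\'enon attractors satisfy the condition. Without the condition, and for phase spaces of different dimensions, sharp interlacing inequalities are obtained, together with a sharp lower bound on the number of common characteristic exponents. The proofs use a definition of singular values that involves no derivatives. It leads to an intrinsic Lyapunov dimension, which is a bi-Lipschitz invariant for every compact invariant set, does not exceed the usual Lyapunov dimension, and still bounds the box dimension from above.
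\end{abstract}

\section{Introduction}

Consider an autonomous system with continuous or discrete time,
\begin{equation}\label{sys}
 \dot z=F(z)\qquad\text{or}\qquad z(t+1)=F(z(t)),\qquad z\in U\subseteq\R^n,
\end{equation}
where $U$ is open, $F\in C^1$, and $\det DF\neq0$ in the discrete case. Let $\varphi^t$, $t\ge0$, be its evolution operator. The matrix
\[
 X(t,x)=D\varphi^t(x)
\]
is the fundamental matrix of the linearization along the trajectory of $x$. All trajectories under study are assumed to have compact closure in the phase space, so that the exponents below are finite.

\begin{definition} \cite{Lyapunov}
The Lyapunov characteristic exponents (LCEs) at $x$ are the values of
\[
 \chi_X(\xi)=\limsup_{t\to+\infty}\frac1t\ln|X(t,x)\xi|,\qquad \xi\in\R^n\setminus\{0\}.
\]
With $\chi_X(0)=-\infty$, the multiplicity of a value $\lambda$ is
\[
 \mu_X(\lambda)=\dim\{\chi_X\le\lambda\}-\dim\{\chi_X<\lambda\}.
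\]
\end{definition}

Counted with multiplicities, these are the $n$ exponents of the columns of a normal fundamental matrix. The linearization is called \emph{regular} if their sum equals $\liminf_{t\to+\infty}t^{-1}\ln|\det X(t,x)|$.

Denote the singular values of a matrix $A$ by $\sigma_1(A)\ge\sigma_2(A)\ge\dots$

\begin{definition}
The finite-time Lyapunov exponents and the Lyapunov exponents (LEs) at $x$ are
\[
 \LE_k(t,x)=\frac1t\ln\sigma_k(X(t,x)),\qquad
 \LE_k(x)=\limsup_{t\to+\infty}\LE_k(t,x),\qquad k=1,\dots,n.
\]
\end{definition}

The LEs and LCEs coincide for a regular linearization, but may differ for an irregular one \cite{KAL}. Almost every point with respect to an invariant probability measure with compact support is regular \cite{Oseledets}. This gives no information about a particular trajectory, and no measure is assumed below.

Both definitions use the derivatives of $\varphi^t$ in all directions of the phase space, including those in which an attractor does not extend. However, two descriptions of one process often agree only on the attractor. This is the case for a model reconstructed from a time series, which may have spurious exponents \cite{STY}. It is therefore important to know which exponents are determined by the motion on the attractor itself.

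\section{Lyapunov dimension}

Let $K\subset U$ be compact and $\varphi^t(K)=K$ for all $t$. For $d=j+\theta$, where $j\ge0$ is an integer and $0<\theta\le1$, put
\begin{equation}\label{omega}
 \omega_d(t,x)=\sigma_1\cdots\sigma_j\,\sigma_{j+1}^{\theta},\qquad \sigma_k=\sigma_k(X(t,x)),
\end{equation}
with $\sigma_k=0$ for $k>n$. The Lyapunov dimension of $K$ is
\begin{equation}\label{dL}
 d_{\rm L}(K)=\inf\Big\{d>0:\ \inf_{t>0}\,\sup_{x\in K}\omega_d(t,x)=0\Big\}.
\end{equation}
Since $\omega_d$ is submultiplicative, this equals $\inf_t\sup_x$ of the Kaplan--Yorke formula \cite{KY} applied to the finite-time LEs \cite{Kuznetsov}. It is an upper bound for the Hausdorff dimension of $K$ \cite{DO} and for its upper box dimension $\overline{\dim}_{\rm B}K$ \cite{Hunt}.

The invariance of LCEs under diffeomorphisms follows from Lyapunov's work (see \cite{ELH}). Kuznetsov, Alexeeva and Leonov \cite{KAL} proved it for the LEs of regular and irregular linearizations and for the local Kaplan--Yorke formula, and Kuznetsov \cite{Kuznetsov} proved it for \eqref{dL}. Changes of time are studied in \cite{GM}. The proofs in \cite{KAL,Kuznetsov} write the new fundamental matrix as the old one multiplied by bounded, boundedly invertible Jacobian matrices. That argument extends easily to a bi-Lipschitz map of an \emph{open} set, by Rademacher's theorem and the continuity of singular values. It does not apply to a map given only on an attractor of measure zero.

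For differentiable embeddings, the true exponents are known to occur among those of the reconstructed system \cite{DG,BD}. Ott and Yorke \cite{OY} treat $C^1$ maps of fractal invariant sets by means of generalized tangent spaces, and \'Spiewak \cite{Spiewak} allows self-intersections on a null set. These works use the derivative of the embedding. Exponents defined through distances are studied in \cite{Kifer,BS,Patrao}, and the metric spectrum of \cite{Patrao} is a bi-Lipschitz invariant. Those notions measure the growth of distances and do not give the list of singular values that \eqref{omega} requires. For typical points of an ergodic measure, the exponents that carry entropy are related to the geometry of the measure by the Ledrappier--Young formula \cite{LY}.

Below, the change of coordinates is defined only on the invariant set. It need not be differentiable or extend to a conjugacy of neighborhoods, and the two phase spaces may have different dimensions. Its effect on the exponents is governed by the following integer.

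\begin{definition}
The \emph{embedding dimension} $\kappa(x)$ of a set $K\subseteq\R^n$ at $x\in K$ is the least $q\ge0$ such that some neighborhood of $x$ in $K$ admits a bi-Lipschitz embedding into $\R^q$.
\end{definition}

Clearly $\kappa(x)\le n$, and $\kappa$ is a bi-Lipschitz invariant. We show that if $\kappa=n$, then all $n$ LEs, all $n$ LCEs and the Lyapunov dimension are preserved (Corollaries~\ref{cor:main} and~\ref{cor:dim}). The invariance under diffeomorphisms is the case $K=U$. Theorems~\ref{th:LE}--\ref{th:dim} describe what is preserved for arbitrary $\kappa$. Section~\ref{sec:ex} verifies the condition $\kappa=n$ for well-known attractors and shows that the results are sharp.

\section{Invariance of LEs under a change of coordinates on an invariant set}

Consider a second system of the form \eqref{sys} in an open subset of $\R^m$, with evolution operator $\psi^t$, fundamental matrix $Y(t,y)$ and Lyapunov exponents $\LE'_k$. Let $K\subseteq U$ be any set with $\varphi^t(K)\subseteq K$. Let $h:K\to K'\subseteq\R^m$ be a homeomorphism such that
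\[
 h(\varphi^t(u))=\psi^t(h(u)),\qquad u\in K,\ t\ge0 .
\]
Fix $x\in K$ and put $y=h(x)$, $\kappa=\kappa(x)$. Suppose that for some $L\ge1$ each point of the trajectory of $x$ has a neighborhood in $K$ on which
\begin{equation}\label{bilip}
 L^{-1}|u-v|\le|h(u)-h(v)|\le L|u-v|.
\end{equation}
If \eqref{bilip} holds near every point of $K$ with the same $L$, we call $(\psi^t,K')$ a \emph{model} of $(\varphi^t,K)$.

To compare $X$ and $Y$, we express singular values through distances in $K$.

\begin{definition}\label{def:s}
Let $T$ be a Lipschitz map from a neighborhood of $x$ in $K$ to a Euclidean space. Its $k$-th \emph{intrinsic singular value} $s_k(T,x)$ is the infimum of the numbers $s\ge0$ for which there are a neighborhood $E$ of $x$ in $K$ and a Lipschitz map $P:E\to\R^{k-1}$ such that
\begin{equation}\label{sdef}
 |T(u)-T(v)|\le s|u-v|+|P(u)-P(v)|,\qquad u,v\in E.
\end{equation}
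\end{definition}

Here $\R^0=\{0\}$, so $s_1(T,x)$ is the local Lipschitz constant $\Lip(T,x)$. The definition is a local, nonlinear version of the Gelfand numbers of a linear operator \cite{Pietsch}. Inequalities of the form \eqref{sdef} are familiar from the squeezing property in the theory of attractors \cite{Lad,CL}. The Lipschitz constant of $P$ is not restricted here, and this is essential for what follows.

\begin{lemma}\label{lem:calc}
For maps that are Lipschitz near the relevant points:

{\rm(a)} $s_k(T,x)$ is nonincreasing in $k$. It vanishes if $k>\kappa(x)$, or if $T$ is linear and of rank less than $k$.

{\rm(b)} $s_{k+l-1}(T+T',x)\le s_k(T,x)+s_l(T',x)$.

{\rm(c)} If $G:K'\to K$ and $G(y)=x$, then
\[
 s_k(S\circ T\circ G,y)\le \Lip(S,T(x))\,s_k(T,x)\,\Lip(G,y).
\]
\end{lemma}

\noindent{\bf Proof.}
(a) A zero component can be appended to $P$. For the two vanishing statements, take as $P$ a large multiple of an embedding into $\R^{\kappa(x)}$, or $T$ itself.

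(b) If $P$ and $P'$ serve for $T$ and $T'$, then $\sqrt2\,(P,P')$ serves for $T+T'$.

(c) If $P$ serves for $T$ and $\ell>\Lip(S,T(x))$, use $\ell\,P\circ G$. \hfill$\blacksquare$

\begin{proposition}\label{prop:inter}
For all $t\ge0$ and $k=1,\dots,\kappa$,
\begin{equation}\label{inter}
 \sigma_{k+n-\kappa}(X(t,x))\le s_k(\varphi^t,x)\le\sigma_k(X(t,x)).
\end{equation}
The equalities $s_k(\varphi^t,x)=\sigma_k(X(t,x))$ hold for all $k=1,\dots,n$ if and only if $\kappa=n$.
\end{proposition}

\noindent{\bf Proof.}
Put $A=X(t,x)$ and $\sigma_i=\sigma_i(A)$. Since $\varphi^t\in C^1$, we have $\Lip(\varphi^t-A,x)=0$. By Lemma~\ref{lem:calc}(b),
\begin{equation}\label{lin}
 s_k(\varphi^t,x)=s_k(A,x).
\end{equation}
The matrix $A$ is the sum of a matrix of rank $k-1$ and a matrix of norm $\sigma_k$. Hence parts (a) and (b) of the lemma give the upper bound.

For the lower bound put $l=k+n-\kappa$, and suppose that \eqref{sdef} holds for $T=A$ with some $s<\sigma_l$. Let $R$ be the orthogonal projection onto the span of the last $n-l$ right singular vectors of $A$. For $w=u-v$, where $u,v\in E$,
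\[
 \sigma_l\big(|w|-|Rw|\big)\le\sigma_l|w-Rw|\le|Aw|\le s|w|+|P(u)-P(v)|.
\]
Therefore
\[
 (\sigma_l-s)\,|u-v|\le\sigma_l|Ru-Rv|+|P(u)-P(v)|.
\]
Thus $u\mapsto(Ru,P(u))$ is a bi-Lipschitz embedding of $E$ into a space of dimension $(n-l)+(k-1)=\kappa-1$. This contradicts the definition of $\kappa$.

If $\kappa=n$, the two bounds in \eqref{inter} coincide. If $\kappa<n$, then $s_n(\varphi^t,x)=0<\sigma_n$. \hfill$\blacksquare$

\begin{theorem}\label{th:LE}
For all $t\ge0$ and $k\ge1$,
\begin{equation}\label{sinv}
 L^{-2}s_k(\varphi^t,x)\le s_k(\psi^t,y)\le L^2s_k(\varphi^t,x).
\end{equation}
For $k=1,\dots,\kappa$,
\begin{equation}\label{cross}
 \begin{aligned}
 \sigma_{k+n-\kappa}(X(t,x))&\le L^2\sigma_k(Y(t,y)),\\
 \sigma_{k+m-\kappa}(Y(t,y))&\le L^2\sigma_k(X(t,x)).
 \end{aligned}
\end{equation}
In particular, $\LE_{k+n-\kappa}(x)\le\LE'_k(y)$ and $\LE'_{k+m-\kappa}(y)\le\LE_k(x)$.
\end{theorem}

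\noindent{\bf Proof.}
We have $\psi^t=h\circ\varphi^t\circ h^{-1}$ on $K'$ and $\varphi^t=h^{-1}\circ\psi^t\circ h$ on $K$. So \eqref{sinv} follows from \eqref{bilip} and Lemma~\ref{lem:calc}(c). The embedding dimension of $K'$ at $y$ is also $\kappa$. Applying \eqref{inter} to both systems gives \eqref{cross}. \hfill$\blacksquare$

\medskip
For the characteristic exponents one obtains equalities.

\begin{theorem}\label{th:LCE}
The two linearizations have at least $\kappa$ LCEs in common, counted with multiplicities:
\[
 \sum_\lambda\min\{\mu_X(\lambda),\mu_Y(\lambda)\}\ge\kappa .
\]
\end{theorem}

\noindent{\bf Proof.}
Denote the sum by $q$. For each value $\lambda$ common to the two spectra, choose a linear map $p_\lambda:\R^n\to\R^{\mu_X(\lambda)}$ whose kernel meets $\{\chi_X\le\lambda\}$ exactly in $\{\chi_X<\lambda\}$. Then $p_\lambda\xi\ne0$ whenever $\chi_X(\xi)=\lambda$. Choose $p'_\lambda:\R^m\to\R^{\mu_Y(\lambda)}$ in the same way for $Y$.

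Let $\Phi:\R^n\times\R^m\to\R^q$ be the linear map with one block of components for each common $\lambda$. This block of $\Phi(\xi,\eta)$ is $p_\lambda\xi$ if $\mu_X(\lambda)\le\mu_Y(\lambda)$, and is $p'_\lambda\eta$ otherwise.

Suppose that $q<\kappa$. The map $G(u)=\Phi(u,h(u))$ is Lipschitz near $x$, but cannot be bi-Lipschitz on any neighborhood of $x$ in $K$. So there are points $u_i\ne v_i$ of $K$ tending to $x$ such that $|G(u_i)-G(v_i)|/|u_i-v_i|\to0$. Passing to a subsequence, we may assume that
\[
 \frac{u_i-v_i}{|u_i-v_i|}\to\xi\neq0,\qquad
 \frac{h(u_i)-h(v_i)}{|u_i-v_i|}\to\eta\neq0 .
\]
Then $\Phi(\xi,\eta)=0$. Since both systems are $C^1$, for each fixed $t$
\[
 \frac{\varphi^t(u_i)-\varphi^t(v_i)}{|u_i-v_i|}\to X(t,x)\xi,\qquad
 \frac{h(\varphi^t(u_i))-h(\varphi^t(v_i))}{|u_i-v_i|}\to Y(t,y)\eta .
\]
By \eqref{bilip} near $\varphi^t(x)$,
\[
 L^{-1}|X(t,x)\xi|\le|Y(t,y)\eta|\le L|X(t,x)\xi|,\qquad t\ge0.
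\]
Hence $\lambda=\chi_X(\xi)=\chi_Y(\eta)$ is a common value, and both $p_\lambda\xi$ and $p'_\lambda\eta$ are nonzero. This contradicts $\Phi(\xi,\eta)=0$. \hfill$\blacksquare$

\begin{corollary}\label{cor:main}
Suppose that $m=n=\kappa(x)$. Then
\[
 |\LE_k(t,x)-\LE'_k(t,y)|\le\frac{2\ln L}{t},\qquad t>0,\quad k=1,\dots,n.
\]
The two linearizations have the same LEs and the same LCEs, and the Kaplan--Yorke formula with respect to either set of exponents gives the same value for both. One linearization is regular if and only if the other is.
\end{corollary}

Indeed, only the last claim is not immediate. It holds because the LCEs agree and, by \eqref{cross}, the absolute values of the two determinants differ by a factor of at most $L^{2n}$.

Define the \emph{intrinsic Lyapunov exponents} by
\[
 \LE^*_k(x)=\limsup_{t\to+\infty}\frac1t\ln s_k(\varphi^t,x),\qquad k=1,\dots,\kappa .
\]
By \eqref{sinv} they are the same in all models, whatever the value of $\kappa$. For a regular linearization they single out a part of the usual spectrum.

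\begin{theorem}\label{th:reg}
If the linearization at $x$ is regular, then each $\LE^*_k(x)$ is an exact limit, and the list $\LE^*_1(x),\dots,\LE^*_\kappa(x)$ is obtained from $\LE_1(x),\dots,\LE_n(x)$ by deleting $n-\kappa$ terms.
\end{theorem}

\noindent{\bf Proof.}
Let $\lambda_1>\dots>\lambda_r$ be the distinct exponents and $\mu_1,\dots,\mu_r$ their multiplicities. Take a basis adapted to the subspaces $\{\chi_X\le\lambda_i\}$. Let $\pi_i$ be the coordinate projection onto the span of the basis vectors with exponent $\lambda_i$. Following the classical factorization of regular systems \cite{BVGN}, write
\[
 X(t,x)=M(t)B(t),\qquad B(t)=\sum_{i=1}^r e^{\lambda_it}\pi_i .
\]
Applying $M(t)$ to the basis vectors shows that $\|M(t)\|\le e^{o(t)}$. Regularity gives $|\det M(t)|\ge e^{-o(t)}$, so $\|M(t)^{-1}\|\le e^{o(t)}$. By \eqref{lin} and Lemma~\ref{lem:calc}(c), it suffices to find the growth rates of $s_k(B(t))$. From now on we omit $x$ from the notation.

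Put $\Pi_0=0$ and $\Pi_i=\pi_1+\dots+\pi_i$. Let $g_i$ be the number of indices $k$ with $s_k(\Pi_i)>0$. Then $g_0=0$, and $g_r=\kappa$ by Proposition~\ref{prop:inter} at $t=0$. Since $\Pi_{i-1}=\Pi_{i-1}\Pi_i$, Lemma~\ref{lem:calc}(c) gives $g_{i-1}\le g_i$. By Lemma~\ref{lem:calc}(a,b),
\[
 s_{g_{i-1}+\mu_i+1}(\Pi_i)\le s_{g_{i-1}+1}(\Pi_{i-1})+s_{\mu_i+1}(\pi_i)=0 .
\]
Thus $0\le g_i-g_{i-1}\le\mu_i$.

Let $g_{i-1}<k\le g_i$, so that $s_k(\Pi_{i-1})=0<s_k(\Pi_i)$. For a constant $C$ independent of $t\ge0$,
\[
 \begin{aligned}
 s_k(B(t))&\le\|B(t)\|\,s_k(\Pi_{i-1})+\|B(t)(I-\Pi_{i-1})\|\le Ce^{\lambda_it},\\
 0<s_k(\Pi_i)&\le\|\Pi_iB(t)^{-1}\|\,s_k(B(t))\le Ce^{-\lambda_it}s_k(B(t)).
 \end{aligned}
\]
Hence $t^{-1}\ln s_k(B(t))\to\lambda_i$. So $\lambda_i$ occurs exactly $g_i-g_{i-1}\le\mu_i$ times among the intrinsic exponents. \hfill$\blacksquare$

\medskip
In particular, the same $\kappa$ numbers occur in the spectrum of every model whose linearization at the corresponding point is regular.

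\section{Invariance of the Lyapunov dimension}

In this section $K$ is compact and $\varphi^t(K)=K$. Define $\omega^*_d(t,x)$ by \eqref{omega} with $s_k(\varphi^t,x)$ in place of $\sigma_k$. The \emph{intrinsic Lyapunov dimension} is
\[
 d^*_{\rm L}(K)=\inf\Big\{d>0:\ \inf_{t>0}\,\sup_{x\in K}\omega^*_d(t,x)=0\Big\}.
\]
By \eqref{sinv}, passing to a model changes $\omega_d^*$ by a factor between $L^{-2d}$ and $L^{2d}$. Together with Proposition~\ref{prop:inter} and Lemma~\ref{lem:calc}(a), this gives the following.

\begin{corollary}\label{cor:dim}
For every model, $d^*_{\rm L}(K)=d^*_{\rm L}(K')\le d_{\rm L}(K')$. If $\kappa(x)=n$ for all $x\in K$, then
\[
 d^*_{\rm L}(K)=d_{\rm L}(K)\le d_{\rm L}(K'),
\]
and $d_{\rm L}(K)=d_{\rm L}(K')$ for every model with $m=n$.
\end{corollary}

The number $d^*_{\rm L}$ is defined for any system whose maps $\varphi^t$ are Lipschitz on $K$. It can be strictly smaller than $d_{\rm L}$ (Example~\ref{ex:horse}), and we now show that it still bounds the dimension of $K$.

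The usual covering of an ellipsoid is not available, since the Lipschitz constant of $P$ in \eqref{sdef} is uncontrolled. We remove this constant by averaging entropy over many scales. Such averages are used in a different setting in \cite{HS}.

Below, $\log$ is the binary logarithm and $H$ is the Shannon entropy. For an integer $a$, let $Q_a(z)$ be the half-open dyadic cube of side $2^{-a}$ (of \emph{level} $a$) that contains $z$. A subset of $\R^q$ of diameter at most $D2^{-a}$ meets at most $(D+2)^q$ such cubes. Put
\[
 c=n\log(2\sqrt n+2),\qquad \beta=n(c+1).
\]

\begin{lemma}\label{lem:ent}
Let $E\subset\R^n$, $T:E\to\R^n$ and $0\le j\le n-1$. Suppose there are integers $\rho_1\le\dots\le\rho_{j+1}$ and Lipschitz maps $P_k:E\to\R^{k-1}$ such that
\begin{equation}\label{hyp}
 |T(u)-T(v)|\le2^{-\rho_k}|u-v|+|P_k(u)-P_k(v)|
\end{equation}
for $u,v\in E$ and $k=1,\dots,j+1$. Then there is $J_0$ such that, for every integer $J\ge J_0$, every integer $a$ and every random vector $Z$ with finitely many values in $E$,
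\[
 \frac1J\sum_{b=a}^{a+J-1}H\big(Q_{b+\rho_{j+1}}(TZ)\,\big|\,Q_b(Z)\big)
 \le\sum_{k=1}^j(\rho_{j+1}-\rho_k)+\beta .
\]
\end{lemma}

\noindent{\bf Proof.}
Let $\Psi_k$ be the left-hand side with $\rho_k$ in place of $\rho_{j+1}$. Inequality \eqref{hyp} for $k=1$ gives $\Psi_1\le c$. We claim that, for $2\le k\le j+1$ and large $J$,
\begin{equation}\label{incr}
 \Psi_k-\Psi_{k-1}\le(k-1)\delta+c+1,\qquad \delta=\rho_k-\rho_{k-1}.
\end{equation}
We may assume that $\delta\ge1$. Introduce the random variables
\[
 F_b=\big(Q_b(Z),Q_{b+\rho_{k-1}}(TZ)\big),\quad
 A_b=Q_{b+\rho_k}(TZ),\quad
 \Gamma=Q_{a+J+\rho_k}(P_kZ).
\]
Since dyadic cubes are nested, the chain rule for entropy gives
\[
 \Psi_k-\Psi_{k-1}=\frac1J\sum_{b=a}^{a+J-1}H(A_b\,|\,F_b).
\]

Let $a\le b<a+J$. By \eqref{hyp}, the values of $Q_b(Z)$ and $\Gamma$ confine $TZ$ to a set of diameter at most $2\sqrt n\,2^{-b-\rho_k}$. Hence $H(A_b\,|\,F_b,\Gamma)\le c$. Put $\eta_b=H(\Gamma\,|\,F_b)$. The variable $F_{b+\delta}$ determines both $F_b$ and $A_b$. Therefore
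\[
 \begin{aligned}
 H(A_b\,|\,F_b)&=H(A_b\,|\,F_b,\Gamma)+H(\Gamma\,|\,F_b)-H(\Gamma\,|\,F_b,A_b)\\
 &\le c+\eta_b-\eta_{b+\delta}.
 \end{aligned}
\]
Let $\Lambda$ be a Lipschitz constant of $P_k$. For all $b\ge a$,
\[
 0\le\eta_b\le H(\Gamma\,|\,Q_a(Z))\le(k-1)\log\big(\Lambda\sqrt n\,2^{J+\rho_k}+2\big)\le(k-1)(J+C),
\]
where $C=\log(\Lambda\sqrt n\,2^{\rho_k}+2)$ does not depend on $a$, $J$ or $Z$. Consequently
\[
 \sum_{b=a}^{a+J-1}(\eta_b-\eta_{b+\delta})=\sum_{b=a}^{a+\delta-1}(\eta_b-\eta_{b+J})\le\delta(k-1)(J+C).
\]
This proves \eqref{incr} for $J\ge\delta(k-1)C$. It remains to add these inequalities and to use the identity
\[
 \sum_{k=2}^{j+1}(k-1)(\rho_k-\rho_{k-1})=\sum_{k=1}^j(\rho_{j+1}-\rho_k).\qquad\blacksquare
\]

\begin{theorem}\label{th:dim}
Let $K\subset\R^n$ be compact, and let $\varphi^t:K\to K$ be Lipschitz maps onto $K$, not necessarily differentiable. Then
\[
 \overline{\dim}_{\rm B}K\le d^*_{\rm L}(K).
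\]
\end{theorem}

\noindent{\bf Proof.}
Let $d=j+\theta$ satisfy $\inf_t\sup_x\omega^*_d(t,x)=0$. We must show that $\overline{\dim}_{\rm B}K\le d$, and may assume that $d\le n$. Fix $T=\varphi^t$ such that $\omega^*_d(t,x)\le2^{-\beta-d}$ on $K$.

\emph{Step 1: one iteration.}
For each $x\in K$ there are integers $\rho_1\le\dots\le\rho_{j+1}$ with
\[
 s_k(T,x)<2^{-\rho_k},\qquad \rho_1+\dots+\rho_j+\theta\rho_{j+1}\ge\beta .
\]
Indeed, if $s_k(T,x)>0$, take the largest admissible integer, which is at least $-\log s_k(T,x)-1$. To all indices with $s_k(T,x)=0$ assign one sufficiently large value. It follows that $\rho_{j+1}\ge1$ and
\begin{equation}\label{budget}
 \sum_{k=1}^j(\rho_{j+1}-\rho_k)+\beta\le d\rho_{j+1}.
\end{equation}

The inequalities \eqref{hyp} hold on a neighborhood of $x$ in $K$. By compactness there is a level $a_0$ such that, for each cube $Q$ of this level, $K\cap Q$ lies in one of these neighborhoods. Assign the corresponding $\rho_k$ and $P_k$ to $Q$, and put $\rho(u)=\rho_{j+1}$ for $u\in K\cap Q$. Only finitely many cubes meet $K$. Hence $\rho$ has a maximum $\bar\rho$, and a single $J$ serves in Lemma~\ref{lem:ent} for all of them. By \eqref{budget}, if $Z$ takes finitely many values in one set $K\cap Q$, then for every integer $a$
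\begin{equation}\label{step}
 \frac1J\sum_{r=0}^{J-1}H\big(Q_{a+r+\rho(Z)}(TZ)\,\big|\,Q_{a+r}(Z)\big)\le d\rho(Z).
\end{equation}
Here $\rho(Z)$ is constant.

\emph{Step 2: a random trajectory.}
Let $N(a)$ be the number of cubes of level $a$ that meet $K$. Fix an integer $b\ge1$, and choose one point of $K$ in each such cube of level $a_0+b$. For each chosen point $z_0$ fix a backward trajectory $z_1,z_2,\dots$ in $K$, with $Tz_{i+1}=z_i$. Let $\ell$ be the least integer such that $\rho(z_1)+\dots+\rho(z_\ell)\ge b$. Since $1\le\ell\le b$, there is a set $S$ of chosen points with the same $\ell$ and
\[
 \#S\ge N(a_0+b)/b .
\]

Let $z_0$ be uniformly distributed on $S$. Put $Z_i=z_{\ell-i}$ for $0\le i\le\ell$, so that $Z_{i+1}=TZ_i$. Define random levels by $a_{i+1}=a_i+\rho(Z_i)$. Then
\begin{equation}\label{level}
 a_0+b\le a_\ell<a_0+b+\bar\rho .
\end{equation}

\emph{Step 3: growth of entropy.}
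Put
\[
 W_i=\big(Q_{a_0}(Z_0),\dots,Q_{a_0}(Z_i)\big),\qquad
 G_i=\frac1J\sum_{r=0}^{J-1}H\big(W_i,Q_{a_i+r}(Z_i)\big).
\]
The cube $Q_{a_{i+1}+r}(Z_{i+1})$ determines the last entry of $W_{i+1}$. Therefore
\[
 G_{i+1}\le G_i+\frac1J\sum_{r=0}^{J-1}H\big(Q_{a_{i+1}+r}(TZ_i)\,\big|\,W_i,Q_{a_i+r}(Z_i)\big).
\]
For a given value of $W_i$, the levels $a_i$ and $a_{i+1}$ are fixed and $Z_i$ lies in a single cube of level $a_0$. Apply \eqref{step} to each conditional distribution and take the expectation. This gives
\[
 G_{i+1}\le G_i+d\,\mathbb{E}\rho(Z_i).
\]

We have $G_0\le\log N(a_0+J)$. By \eqref{level}, the cube $Q_{a_\ell+r}(Z_\ell)$ determines $z_0$, so $G_\ell\ge\log\#S$. Summing over $i$ and using \eqref{level} again,
\[
 \log N(a_0+b)\le\log b+\log N(a_0+J)+d(b+\bar\rho).
\]
Dividing by $b$ and letting $b\to\infty$, we obtain $\overline{\dim}_{\rm B}K\le d$. \hfill$\blacksquare$

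\medskip
For smooth systems, $\overline{\dim}_{\rm B}K\le d^*_{\rm L}(K)\le d_{\rm L}(K)$. Thus Theorem~\ref{th:dim} refines the estimates of \cite{DO,Hunt}.

\section{Applications and examples}\label{sec:ex}

The condition $\kappa=n$ can be checked from the dimension of the set or from its unstable manifolds.

\begin{proposition}\label{prop:crit}
Let $\varphi^t(K)\subseteq K$.

{\rm(a)} The set $\{x\in K:\kappa(x)=n\}$ is closed in $K$ and forward invariant.

{\rm(b)} If every neighborhood of $x$ in $K$ has Hausdorff or upper box dimension greater than $n-1$, then $\kappa(x)=n$.

{\rm(c)} Let the system be invertible. Let $\gamma$ be a hyperbolic periodic orbit with a transverse homoclinic point, and suppose that its unstable manifold $W^u(\gamma)$ lies in $K$ and has dimension $n-1$ (including the flow direction if time is continuous). Then $\kappa=n$ on the closure of $W^u(\gamma)$ in $K$.
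\end{proposition}

\noindent{\bf Proof.}
(a) An embedding of a neighborhood of $x$ also serves for all nearby points, so $\{\kappa<n\}$ is open. The map $\varphi^t$ is bi-Lipschitz near $x$, so $\kappa(\varphi^t(x))\ge\kappa(x)$.

(b) Bi-Lipschitz maps preserve both dimensions.

(c) Let $p\notin\gamma$ be a transverse homoclinic point. Choose a local unstable manifold $W$ of $\gamma$, with $\varphi^{-t}(W)\subseteq W$ for $t\ge0$, and a disc $\Delta\subset W^u(\gamma)$ around $p$, both so small that they are disjoint. The sets $\varphi^t(\Delta)$, $t\ge0$, lie in $K\setminus W$. By the inclination lemma \cite{PdM}, they accumulate at every point $z\in W$.

Suppose that $G$ embeds a neighborhood of $z$ in $K$ into $\R^{n-1}$. By invariance of domain, $G$ maps a neighborhood of $z$ in $W$ onto a neighborhood of $G(z)$. Then a point of $K\setminus W$ close to $z$ has the same image as a point of $W$, which is impossible. So $\kappa=n$ on $W$, and part (a) completes the proof. \hfill$\blacksquare$

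\medskip
The H\'enon attractors of Benedicks and Carleson \cite{BC} are closures of the unstable curve of a saddle with transverse homoclinic points. The Lorenz attractor with the classical parameters $(10,28,8/3)$ is singular-hyperbolic \cite{Tucker}. It is therefore the homoclinic class of a saddle periodic orbit \cite{AP}, and hence the closure of the two-dimensional unstable manifold of that orbit. Part (c) applies in both cases.

\begin{corollary}
Let $K$ be one of these H\'enon attractors $(n=2)$ or the classical Lorenz attractor $(n=3)$. Every model of $K$ in $\R^n$ has the same LEs and LCEs along all corresponding trajectories, and the same Lyapunov dimension. Every model in a space of higher dimension has the $n$ original LCEs among its own, and its Lyapunov dimension is at least $d_{\rm L}(K)$.
\end{corollary}

\begin{example}
Theorems~\ref{th:LE} and~\ref{th:LCE} are sharp for all $1\le\kappa\le\min(n,m)$. Take diagonal linear systems in $\R^n$ and $\R^m$ that coincide on $K=K'=\R^\kappa$, and let $x=0$. The remaining exponents are arbitrary. If they are large in the first system and very negative in the second, then the first inequality in \eqref{cross} is an equality with $L=1$, and exactly $\kappa$ exponents are common. The case $m=n$, $\kappa=n-1$ shows that Corollary~\ref{cor:main} fails for some sets of dimension exactly $n-1$.

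The factor $L^2$ is also optimal. It is attained when $h={\rm diag}(L,L^{-1})$ and $\varphi^t$ is the rotation of the plane through a right angle.
\end{example}

In this example $K$ is flat. The next one shows that lying in no smooth hypersurface is not a substitute for the condition $\kappa=n$.

\begin{example}\label{ex:horse}
Let $N\ge3$, $|\alpha|=1/(N+1)$ and $\gamma=1/(N+2)$. For $i\in\{0,\dots,N-1\}$ put $b_1(i)=i\in\R$ and $b_2(i)=(i,i^2)\in\R^2$. For $p,q\in\{1,2\}$ let $K_{pq}\subset\R^p\times\R^q$ consist of the points
\[
 \Big(\sum_{i\ge0}\alpha^ib_p(w_i),\ \sum_{i\ge1}\gamma^{i-1}b_q(w_{-i})\Big),
 \qquad w\in\{0,\dots,N-1\}^{\mathbb Z}.
\]
We have $(N-1)|\alpha|/(1-|\alpha|)<1$, and likewise for $\gamma$. So the distance between two such points is comparable to $\max\{|\alpha|^{i_+},\gamma^{i_-}\}$, where $i_+\ge0$ and $-i_-\le-1$ are the places nearest to zero at which the sequences differ. The shift of sequences acts on the piece $\{w_0=i\}$ by
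\[
 (u,v)\mapsto\big((u-b_p(i))/\alpha,\ b_q(i)+\gamma v\big).
\]
The pieces are disjoint and compact, so this defines a smooth map near $K_{pq}$, which is all that the results above use.

For all $p$, $q$ and both signs of $\alpha$, these horseshoes are models of one another. Put $\lambda=\ln(N+1)$ and $\nu=\ln(N+2)$. Every neighborhood in $K_{pq}$ has dimension
\[
 \frac{\ln N}{\lambda}+\frac{\ln N}{\nu}\in(1,2),
\]
which tends to $2$ as $N\to\infty$. Since $K_{11}\subset\R^2$, it follows that $\kappa\equiv2$.

Both $K_{21}$ and $K_{12}$ lie in $\R^3$. Changing one distant symbol of $w$ shows that at every point the limiting directions of secants span $\R^3$. So neither set lies locally in a $C^1$ surface. Nevertheless their exponents are $(\lambda,\lambda,-\nu)$ and $(\lambda,-\nu,-\nu)$, and
\[
 d_{\rm L}(K_{21})=3,\qquad d_{\rm L}(K_{12})=1+\lambda/\nu<2 .
\]
Thus the threshold $n-1$ in Proposition~\ref{prop:crit}(b) cannot be lowered even for such sets. By comparison with $K_{11}$, the intrinsic exponents of both sets are $(\lambda,-\nu)$ and $d^*_{\rm L}=1+\lambda/\nu$. For $K_{21}$, Theorem~\ref{th:dim} replaces the trivial bound $3$ by a bound less than $2$.

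Finally, consider the two planar horseshoes $K_{11}$ with $\alpha>0$ and $\alpha<0$. Corollary~\ref{cor:main} applies to them. Their conjugacy does not extend even to a topological conjugacy of neighborhoods, because at the fixed points one map preserves orientation and the other reverses it.
\end{example}

\section{Conclusion}

If an invariant set has full embedding dimension, then its LEs, its LCEs, the regularity of its linearizations and its Lyapunov dimension are preserved by every bi-Lipschitz change of coordinates that is defined on the set alone and leads to a smooth system of the same dimension. For other sets these quantities may depend on the model. The intrinsic exponents and the intrinsic Lyapunov dimension never do, and the latter remains an upper bound for the box dimension. The condition $\kappa=n$ is necessary and sufficient for all intrinsic and usual singular values to agree. It is not claimed to be necessary for the invariance of the exponents of each particular system.

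\end{document}
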